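\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\Triples}{\mathcal{T}}

\title{Graphs without Quasi-Robust Cycle Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of cycles of a graph is quasi-robust if every cycle can be built by adding members of the set one at a time, modulo two, so that all partial sums are cycles. It has been open whether every graph has a cycle basis with this property, and also whether every graph has a weakly robust basis, for which no summand may be repeated. We answer both questions in the negative. In fact, almost all graphs have no quasi-robust basis.

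Enlarging the basis by a small polynomial factor does not always help: in the polarity graph with $m$ edges, every quasi-robust set has $\Omega(m^{4/3}/\log^2 m)$ members.

For dense random graphs, in contrast, we show that $O(m\log^2 m)$ cycles suffice.
\end{abstract}

\section{Introduction}

A connected graph with $n$ vertices and $m$ edges can have exponentially many cycles, but each of them is a sum modulo two of members of a cycle basis, which has only $m-n+1$ elements. This suggests listing or sampling the cycles by a local search: add a basis element to the current cycle, and keep the result if it is again a cycle. For the search to reach every cycle, the basis has to be chosen with care.

Dixon and Goodman~\cite{DG} conjectured that the fundamental cycles of a spanning tree always form a suitable basis, which Sys{\l}o~\cite{Sy} disproved. On the other hand, the bounded faces of a 2-connected plane graph are suitable~\cite{DK}, and so are the triangles through a fixed vertex of a complete graph~\cite{Ka}. Kainen~\cite{Ka}, who was interested in the commutativity of diagrams, called such bases robust and raised the problem of their existence in general graphs.

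Three versions of the notion have been studied~\cite{Ka,KS09,OHKLS,HK}. Each asks that every cycle can be written as a sum $Z_1+\dots+Z_t$ of basis elements in which all partial sums $Z_1+\dots+Z_i$ are cycles. With no further condition, the basis is \emph{quasi-robust}. If the $Z_i$ can be taken to be distinct, it is \emph{weakly robust}, also called cyclically robust. If in addition each $Z_i$ with $i>1$ meets the preceding partial sum in a nontrivial path, it is \emph{robust}.

Hammack and Kainen~\cite{HK} proved that $K_{n,n}$ has no robust basis for $n\ge 8$. These graphs do have quasi-robust bases, as shown by Ostermeier, Hellmuth, Klemm, Leydold and Stadler~\cite{OHKLS}, and quasi-robustness is exactly what the local search needs. To our knowledge, the existence problem has remained open for both weakly robust and quasi-robust bases.

\subsection{Contribution}

We show that even quasi-robust bases need not exist. We use the term quasi-robust for arbitrary sets of cycles, whether or not they are linearly independent.

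Call a Hamilton cycle $C$ \emph{frozen} for a set $\B$ of cycles if $C+Z$ has a vertex of degree four for every $Z\in\B$. Then $C+Z$ is neither empty nor a cycle, so no member of $\B$ can be the last summand for $C$. Hence a set that has a frozen cycle is not quasi-robust. Our first theorem concerns the polarity graphs $G_q$ of the projective planes over finite fields.

\begin{theorem}\label{thm:polarity}
There is a constant $c>0$ such that the following holds for all sufficiently large prime powers $q$. Let $G_q$ have $n$ vertices and $m$ edges. Then every set of at most $c\,m^{4/3}/\log^2 m$ cycles of $G_q$ has at least $(c\sqrt n)^n$ frozen Hamilton cycles. In particular, $G_q$ has no quasi-robust cycle basis.
\end{theorem}

Our second theorem says that the absence of such a basis is typical.

\begin{theorem}\label{thm:random}
For every fixed $p\in(0,1)$ there is a constant $c>0$ such that, with probability tending to~$1$, every cycle basis of the random graph $G(n,p)$ has at least $(cn)^n$ frozen Hamilton cycles. In particular, almost all graphs have no quasi-robust, and hence no weakly robust, cycle basis.
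\end{theorem}

If a Hamilton cycle $C$ is not frozen, then $C$ contains an edge cover of some $Z\in\B$. We therefore construct a sparse random subgraph that is Hamiltonian and contains none of these covers. Large covers are unlikely to appear. Small covers must be avoided deliberately, and they may be so concentrated that a few choices rule out every edge at some vertex. The main work is to treat the vertices in an order that prevents this.

\textbf{Structure of the paper.}
Section~\ref{sec:drawings} gives conditions under which a random subgraph yields frozen cycles. Section~\ref{sec:polarity} proves Theorem~\ref{thm:polarity}. Section~\ref{sec:random} proves Theorem~\ref{thm:random} and shows that $G(n,p)$ has a quasi-robust set of $O(n^2\log^2 n)$ cycles.

\subsection{Related Work}

Figure~\ref{fig:overview} summarizes the results on existence. The obstruction of Hammack and Kainen~\cite{HK} is also a Hamilton cycle, found by counting the Hamilton cycles that meet a given cycle in a path. If previously constructed cycles may themselves be used as summands, then every graph has a suitable basis~\cite{HKcs}.

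\begin{figure}[ht]
\centering
\begin{tabular}{r|l|l}
basis & exists for & does not exist for\\ \hline
robust & planar graphs \cite{DK}, $K_n$ \cite{Ka} & $K_{n,n}$ with $n\ge8$ \cite{HK}\\
weakly robust & the graphs above & large $G_q$, almost all graphs (this paper)\\
quasi-robust & also $K_{m,n}$ \cite{OHKLS} & large $G_q$, almost all graphs (this paper)
\end{tabular}
\caption{The three notions, from strongest to weakest.}\label{fig:overview}
\end{figure}

Klemm and Stadler~\cite{KS06} sample the cycles of a network with a Markov chain that adds cycles from a fixed set. Such a chain reaches all cycles precisely when the set is quasi-robust. Theorem~\ref{thm:polarity} thus gives a lower bound on the number of moves that any chain of this form needs.

\textbf{Connection to positional games.}
Albert, Frieze and Reed~\cite{AFR} found Hamilton cycles that avoid prescribed pairs of edges, provided that no edge lies in too many pairs. We only have a bound on the total number of prescribed sets, and we use ideas from Maker--Breaker games to deal with this. Lemma~\ref{lem:box} is the averaging argument for the box game of Chv\'atal and Erd\H{o}s~\cite{CE}. Serving the most endangered vertex first is the strategy of Gebauer and Szab\'o~\cite{GS}, and serving it with a random edge in order to build an expander is due to Krivelevich~\cite{Kr}.

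We do not know whether every graph has a quasi-robust set of polynomial size.

\section{Preliminaries}

All graphs are finite and simple. For vertex sets $X$ and $Y$, we write $e(X,Y)$ for the number of adjacent pairs in $X\times Y$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. Throughout, $n$ is assumed to be sufficiently large.

\subsection{Cycles and Covers}

A \emph{cycle} is a connected 2-regular subgraph. We identify subgraphs with their edge sets and write $+$ for symmetric difference. A \emph{cycle basis} is a set of cycles forming a basis of the $\mathbb F_2$-space spanned by all cycles.

\begin{definition}
A \emph{cover} of a cycle $Z$ is a set $F\subseteq Z$ such that every vertex of $Z$ lies on an edge of $F$.
\end{definition}

\begin{lemma}\label{lem:covers}
Let $Z$ be a cycle.
\begin{enumerate}
\item[(a)] If a Hamilton cycle $C$ contains no cover of $Z$, then $C+Z$ has a vertex of degree four.
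\item[(b)] For each $j\ge1$ there is a family of at most $4^j$ subsets of $Z$, each of size $j$, such that every cover of $Z$ with at least $j$ edges contains one of them.
\item[(c)] If $F$ is a cover of $Z$ and $vx\in F$, then the neighbor $z\ne v$ of $x$ on $Z$ lies on an edge of $F\setminus\{vx\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some vertex of $Z$ lies on no edge of $C\cap Z$. Its two edges in $C$ and its two edges in $Z$ all belong to $C+Z$.

(b) If $|Z|\le 2j$, take all subsets of size $j$. Otherwise fix $2j-1$ consecutive vertices of $Z$. They are incident with $2j$ edges of $Z$, and a cover contains at least $j$ of these. Take all $j$-element subsets of these $2j$ edges.

(c) The vertex $z$ is covered by $F$ and differs from $v$ and $x$.
\end{proof}

\subsection{Expanders}

We use the following theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

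\begin{theorem}[\cite{DMMPS}]\label{thm:expander}
For every sufficiently large constant $D$, a graph on $n\ge3$ vertices is Hamiltonian if
\begin{enumerate}
\item[(i)] $|N(X)|\ge D|X|$ for every vertex set $X$ with $|X|<n/(2D)$, and
\item[(ii)] any two disjoint sets of at least $n/(2D)$ vertices are joined by an edge.
\end{enumerate}
\end{theorem}

We fix such an integer $D\ge2$ and define the absolute constants
\[
K:=2D+2,\qquad \alpha:=(4K)^{-10},\qquad \varepsilon:=\alpha/4,\qquad k:=8/\alpha^2 .
\]

\begin{definition}
A graph on $n$ vertices is \emph{$d$-pseudorandom} if all vertex sets $X,Y$ satisfy
\[
\Bigl|e(X,Y)-\frac dn|X||Y|\Bigr|\le d\,n^{-1/5}\sqrt{|X||Y|}.
\]
\end{definition}

\subsection{The Polarity Graphs}

\begin{definition}[Polarity graph \cite{ERS}]
The vertices of $G_q$ are the one-dimensional subspaces of $\mathbb F_q^3$. Distinct subspaces $\langle x\rangle$ and $\langle y\rangle$ are adjacent if $x_1y_1+x_2y_2+x_3y_3=0$.
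\end{definition}

Put $n=q^2+q+1$ and $d=q+1$. Every degree of $G_q$ is $d$ or $d-1$, so $m=\Theta(d^3)$. Two distinct vertices have at most one common neighbor. Hence there are no 4-cycles, and each edge lies in at most one triangle.

The $0/1$-matrix $Q$ of the orthogonality relation is symmetric, has row sums $d$, and satisfies $Q^2=qI+J$, where $J$ is the all-ones matrix. Thus $Q-\frac dnJ$ has spectral norm $\sqrt q$. The adjacency matrix of $G_q$ differs from $Q$ by a diagonal $0/1$-matrix. Since $\sqrt q+1\le d\,n^{-1/5}$ for large $q$, the graph $G_q$ is $d$-pseudorandom.

\section{Frozen Cycles from Random Subgraphs}\label{sec:drawings}

Every vertex will draw $k$ random incident edges. Both the order of the vertices and the edges offered to them may depend on earlier outcomes.

\begin{definition}
A \emph{drawing} on an $n$-vertex graph starts with $H=\emptyset$ and has $kn$ steps. A vertex is \emph{unfinished} if it has been active in fewer than $k$ steps. In each step, the history determines an unfinished vertex $v$, which is called \emph{active}, and a nonempty set $S\subseteq N(v)$. A vertex $y\in S$ is chosen uniformly at random, and $H$ is replaced by $H\cup\{vy\}$.

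On a $d$-pseudorandom graph, a step is \emph{full} if $|S|\ge(1-\varepsilon)d$. A \emph{$(\delta,R)$-drawing} is a drawing such that, in every run, all steps have $|S|\ge\delta d$ and at most $R$ steps are not full.
\end{definition}

We refer to the $i$-th step in which $v$ is active as the \emph{slot} $(v,i)$.

\begin{lemma}\label{lem:product}
Let $\Sigma$ be a set of slots. For each $\sigma\in\Sigma$, let $E_\sigma$ be an event that is decided once $\sigma$ has been played. Suppose that, given any history after which $\sigma$ is the next step, $E_\sigma$ has probability at most $p_\sigma$. Then all the $E_\sigma$ occur with probability at most $\prod_{\sigma\in\Sigma}p_\sigma$.

In particular, the outcome $H$ of a $(\delta,R)$-drawing satisfies, for every edge set $F$,
\begin{equation}\label{eq:spread}
\Pr[F\subseteq H]\le\bigl(2k/(\delta d)\bigr)^{|F|}.
\end{equation}
\end{lemma}
\begin{proof}
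We may assume that all $p_\sigma$ are positive. The product of $\mathbf 1_{E_\sigma}/p_\sigma$ over the slots of $\Sigma$ played so far is a nonnegative supermartingale starting at $1$. This gives the first claim. For the second, each edge of $F$ has to be drawn in one of the $2k$ slots of its endpoints, and different edges need different slots. Apply the first claim with $p_\sigma=1/(\delta d)$ to each of the at most $(2k)^{|F|}$ assignments.
\end{proof}

\begin{lemma}\label{lem:hamilton}
Fix $\delta>0$ and $R\ge0$. The outcome $H$ of a $(\delta,R)$-drawing on a $d$-pseudorandom graph is Hamiltonian with probability $1-o(1)$, where the error term depends only on $n$, $\delta$ and $R$.
\end{lemma}
\begin{proof}
Call a vertex \emph{ordinary} if all its steps are full. At most $R$ vertices are not ordinary. We first show that the following two statements hold with probability $1-o(1)$.

\medskip\noindent
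\emph{Small sets: There are no $X,Y$ with $1\le|X|\le\alpha n$ and $|Y|=K|X|$ such that all draws of vertices in $X$ land in $Y$, and either $X$ consists of ordinary vertices or $|X|\le2R$.}

Fix $X$ and $Y$, and put $x=|X|$ and $\xi=x/n$. Since $1/n\le\xi\le\alpha$, we have
\[
\frac{e(X,Y)}{dx}\le K\xi+\sqrt K\,n^{-1/5}\le2K\xi^{1/5}.
\]
A step of $v$ is full and lands in $Y$ with conditional probability at most $2|N(v)\cap Y|/d$. By Lemma~\ref{lem:product} and the inequality of arithmetic and geometric means, this happens in all slots of $X$ with probability at most $(4K\xi^{1/5})^{kx}\le\xi^{kx/10}$. For $x\le 2R$ we do not ask for full steps and obtain the bound $(2K\xi^{1/5}/\delta)^{kx}$, which for large $n$ is again at most $\xi^{kx/10}$.

For a given $x$ there are at most $(e/\xi)^{(K+1)x}\le\xi^{-2(K+1)x}$ pairs $X,Y$. As $k\ge20K+30$, the total probability is at most $\sum_{1\le x\le\alpha n}(x/n)^x=o(1)$.

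\medskip\noindent
\emph{Large sets: If $X$ consists of at least $\alpha n/2$ ordinary vertices and $|Y|\ge\alpha n$, then some draw of a vertex in $X$ lands in $Y$.}

Fix $X$ and $Y$ of these sizes. A step of $v$ is full and misses $Y$ with conditional probability at most $|N(v)\setminus Y|/((1-\varepsilon)d)$. By pseudorandomness, the average of this bound over $v\in X$ is at most $(1-\alpha+o(1))/(1-\varepsilon)\le1-\alpha/2$. As before, this happens in all slots of $X$ with probability at most $\exp(-k\alpha^2n/4)=e^{-2n}$. There are at most $4^n$ pairs $X,Y$.

\medskip
Assume both statements. We verify the conditions of Theorem~\ref{thm:expander} for $H$. By the second statement, any two disjoint sets of at least $\alpha n$ vertices are joined by an edge of $H$. This gives (ii). It also gives (i) when $\alpha n\le|X|<n/(2D)$, because then $|N_H(X)|\ge n-|X|-\alpha n\ge n/2$.

Finally, suppose $|X|<\alpha n$ and $|N_H(X)|<D|X|$. Let $X'=X$ if $|X|\le2R$, and let $X'$ be the set of ordinary vertices of $X$ otherwise. Then $|X'|\ge|X|/2$, so $X\cup N_H(X)$ lies in a set $Y$ of size $K|X'|$. The pair $X',Y$ contradicts the first statement.
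\end{proof}

\begin{corollary}\label{cor:frozen}
Fix $\delta>0$, $R\ge0$ and $j\ge1$. Let $\B$ be a set of $o(d^j)$ cycles in a $d$-pseudorandom graph. Suppose there is a $(\delta,R)$-drawing whose outcome never contains a cover with fewer than $j$ edges of a member of $\B$. Then $\B$ has at least $(\delta d/(4k))^n$ frozen Hamilton cycles.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:covers}(b) and \eqref{eq:spread}, the probability that $H$ contains any cover of a member of $\B$ is at most $|\B|\,4^j(2k/(\delta d))^j=o(1)$. By Lemma~\ref{lem:hamilton} and Lemma~\ref{lem:covers}(a), the graph $H$ therefore contains a frozen Hamilton cycle with probability at least $1/2$. By \eqref{eq:spread}, it contains any given one with probability at most $(2k/(\delta d))^n$.
\end{proof}

\section{A Superlinear Lower Bound for Polarity Graphs}\label{sec:polarity}

\subsection{Keeping Loads Small}

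Suppose that each vertex carries a nonnegative load, which never decreases, and that vertices are finished in rounds. The next lemma limits how much load can accumulate at one unfinished vertex.

\begin{lemma}\label{lem:box}
Suppose that each round finishes, possibly among others, a vertex that has maximum load among the unfinished vertices at the start of the round. Suppose also that the total load grows by at most $b$ per round. If $v$ is unfinished after $t\ge0$ rounds, then its load is at most $a+b(1+\log n)$, where $a$ is the average of the $t+1$ largest initial loads.
\end{lemma}
\begin{proof}
Let $v_i$ be the vertex of maximum load finished in round $i$. For $0\le i\le t$, let $a_i$ be the average load of $U_i=\{v_{i+1},\dots,v_t,v\}$ after round $i$. Then $a_0\le a$. Removing $v_i$ from $U_{i-1}$ does not increase the average at the start of round $i$, so $a_i\le a_{i-1}+b/(t-i+1)$. The load of $v$ is $a_t\le a+b\sum_{i=1}^t1/i$, and $t\le n$.
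\end{proof}

\subsection{Avoiding Covers with Three Edges}

We use three loads. The first controls the growth of the second, and the second controls the growth of the third, which counts the edges that can no longer be drawn. These estimates become effective only after a number of rounds proportional to $d$. Until then, the absence of 4-cycles protects every vertex.

\begin{proof}[Proof of Theorem~\ref{thm:polarity}]
Let $\B$ consist of at most $M:=c_0d^4/\log^2n$ cycles of $G_q$, where $c_0>0$ is a small constant chosen below. The constants implied by $O(\cdot)$ in this proof are absolute and do not depend on $c_0$.

Let $\Pairs$ be the set of two-edge covers of triangles in $\B$. Let $\Triples$ be the set of three-edge covers of 5-cycles and 6-cycles in $\B$. Every cover with at most three edges of a member of $\B$ contains a member of $\Pairs\cup\Triples$. Each edge lies in at most two members of $\Pairs$, and $|\Triples|\le5M$.

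Given the current set $H$, call an edge $f$ \emph{forbidden} if $H\cup\{f\}$ contains a member of $\Pairs\cup\Triples$. We never draw a forbidden edge. Let $w_0(f)$ be the number of triples $T\in\Triples$ containing $f$. Let $w_1(f)$ be the number of these for which $T\setminus\{f\}$ meets $H$. Define the loads
\[
W_0(v):=\sum_{f\ni v}w_0(f),\qquad
W_1(v):=\sum_{f\ni v}w_1(f),\qquad
W_2(v):=|\{f\ni v\mid f\text{ is forbidden}\}|.
\]
The load $W_0$ is constant in time and has total $6|\Triples|\le30M$. The other two start at zero and never decrease. Drawing an edge $f$ that is not forbidden
\begin{equation}\label{eq:growth}
\text{increases }\sum_vW_1(v)\text{ by at most }4w_0(f)\quad\text{and}\quad\sum_vW_2(v)\text{ by at most }2(w_1(f)+2).
\end{equation}
Indeed, each triple containing $f$ has two other edges, each with two endpoints. Such a triple can forbid a new edge only if it is counted by $w_1(f)$, and then it forbids at most one. The pairs forbid at most two new edges.

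\medskip\noindent
\emph{The drawing.} Put $\gamma=\varepsilon/4$. At the start of each round we select, for each $i\in\{0,1,2\}$, an unfinished vertex maximizing $W_i$. Each of the at most three selected vertices is then active for $k$ steps. When $v$ is active, $S$ consists of the neighbors $x$ of $v$ such that $vx$ is not forbidden and, for the current values,
\[
w_i(vx)\le W_i(v)/(\gamma d)\qquad\text{for }i=0,1.
\]
Each of these two inequalities excludes at most $\gamma d$ neighbors. So the step is full provided that
\begin{equation}\label{eq:invariant}
W_2(v)\le\gamma d.
\end{equation}
We prove \eqref{eq:invariant} for the active vertex by induction over the steps. The estimates below only use steps that have already been made. Put $r=\lfloor\gamma d/(24k)\rfloor$, so that $r=\Theta(d)$.

\medskip\noindent
\emph{The first $2r$ rounds.} During these rounds, the edges of $H$ have at most $12kr$ endpoints. If $vx$ is forbidden, then by Lemma~\ref{lem:covers}(c) the vertex $x$ is a common neighbor of $v$ and an endpoint $z\ne v$. Each $z$ accounts for at most one $x$. Up to the end of round $2r$, every vertex therefore satisfies
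\begin{equation}\label{eq:early}
W_2(v)\le12kr\le\gamma d/2.
\end{equation}

\noindent
\emph{The load $W_0$.} After round $r$, each unfinished vertex has $W_0(v)\le30M/r=O(M/d)$, since $r$ vertices with at least the same load have been finished.

\medskip\noindent
\emph{The load $W_1$.} By \eqref{eq:growth}, a step of $v$ adds at most $4W_0(v)/(\gamma d)$ to the total of $W_1$. Hence this total never exceeds $120kM/(\gamma d)=O(M/d)$, and each round after round $r$ adds only $O(M/d^2)$ to it. Apply Lemma~\ref{lem:box}, starting at the end of round $r$. At the end of round $2r$ and of every later round, each unfinished vertex has
\[
W_1(v)\le\frac{O(M/d)}{r+1}+O\Bigl(\frac{M\log n}{d^2}\Bigr)=O\Bigl(\frac{M\log n}{d^2}\Bigr).
\]
The following round adds only $O(M/d^2)$. So a bound of the same order holds for the active vertex in every step after round $2r$.

\medskip\noindent
\emph{The load $W_2$.} By \eqref{eq:growth} and the choice of $S$, each round after round $2r$ thus adds $O(1+M\log n/d^3)$ to the total of $W_2$. Apply Lemma~\ref{lem:box}, starting at the end of round $2r$, where \eqref{eq:early} bounds all initial loads. Allowing again for the current round, the active vertex in every later step has
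\[
W_2(v)\le\frac{\gamma d}2+O\Bigl(\log n+\frac{M\log^2n}{d^3}\Bigr)=\frac{\gamma d}2+O(\log n+c_0d).
\]
For sufficiently small $c_0$ this proves \eqref{eq:invariant}.

\medskip
We have constructed a $(1/2,0)$-drawing whose outcome contains no cover with at most three edges of a member of $\B$. Since $M=o(d^4)$, Corollary~\ref{cor:frozen} with $j=4$ yields $(d/(8k))^n$ frozen Hamilton cycles. The theorem follows because $d\ge\sqrt n$, $d^4=\Theta(m^{4/3})$, and a cycle basis has fewer than $m$ elements.
\end{proof}

\section{Quasi-Robust Sets in Random Graphs}\label{sec:random}

Fix $p\in(0,1)$. All constants in this section may depend on $p$.

\subsection{No Basis is Quasi-Robust}

Put $d=pn$ and $\beta=p(1-p)^2/2$. By Hoeffding's inequality and union bounds, $G(n,p)$ has the following properties with probability tending to $1$.
\begin{enumerate}
\item[(R1)] It is $d$-pseudorandom, and all degrees are at least $d-n^{2/3}$.
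\item[(R2)] For each vertex $v$ and all $z,z'\neq v$, at least $\beta n$ neighbors of $v$ are adjacent to neither $z$ nor $z'$.
\end{enumerate}
In such a graph, one draw can rule out a constant fraction of the edges at a vertex. We show that only boundedly many vertices lose many edges, and we use the linear independence of the basis to protect them until they are finished.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $G$ satisfy (R1) and (R2), and let $\B$ be a cycle basis of $G$. Let $\Pairs$ be the set of two-edge covers of members of $\B$. These belong to triangles and 4-cycles, so $|\Pairs|\le3|\B|\le3n^2/2$. An edge $f$ is now \emph{forbidden} if $H\cup\{f\}$ contains a member of $\Pairs$. Let $w(f)$ be the number of members of $\Pairs$ containing $f$, and let $W(v)=\sum_{f\ni v}w(f)$. Then $\sum_vW(v)\le6n^2$.

Put $\gamma=\min\{\varepsilon p/3,\beta/4\}$ and
\[
A(v):=\{x\in N(v)\mid vx\text{ is not forbidden and }w(vx)\le W(v)/(\gamma n)\}.
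\]
The second condition excludes at most $\gamma n$ neighbors. The active vertex $v$ will always draw from a subset of $A(v)$. Drawing $f$ forbids at most $w(f)$ new edges, so the number of forbidden edges never exceeds $\sum_v kW(v)/(\gamma n)\le6kn/\gamma$.

Call a vertex \emph{waiting} if it is unfinished and lies on more than $\gamma n$ forbidden edges. In any run, at most $L:=\lceil12k/\gamma^2\rceil$ vertices are ever waiting.

\medskip\noindent
\emph{The drawing.} If no vertex is waiting, we activate any unfinished vertex $u$ and take $S=A(u)$. This step is full, as $|A(u)|\ge d-n^{2/3}-2\gamma n$. Otherwise we activate a waiting vertex $u$. Put $\eta=(1-p)/3$. Call $y\in A(u)$ \emph{safe for $v$} if drawing $uy$ would leave at least an $\eta$-fraction of $A(v)$. We let $S$ consist of those $y\in A(u)$ that are safe for all waiting vertices, including $u$. There are at most $kL$ steps of this second kind.

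Consider the step after which a vertex $v$ starts waiting. Before it, at most $\gamma n$ edges at $v$ are forbidden. By Lemma~\ref{lem:covers}(c), an edge $vx$ can become forbidden only if $x$ is adjacent to an endpoint $z\ne v$ of the edge just drawn. By (R2), after the step we have $|A(v)|\ge\beta n-2\gamma n\ge\beta n/2$. As long as $v$ is waiting, all steps are of the second kind. So every waiting vertex satisfies
\begin{equation}\label{eq:waiting}
|A(v)|\ge\delta_0n,\qquad\text{where }\delta_0:=\eta^{kL}\beta/2.
\end{equation}

\noindent
\emph{Almost all choices are safe.} Let $u$ and $v$ be waiting, possibly equal. We discard three kinds of vertices $y\in A(u)$.
\begin{enumerate}
\item We discard $y=v$.
\item We discard $y$ if $|A(v)\setminus N(y)|<(1-p)|A(v)|/2$. The set $Y$ of these vertices satisfies
\[
\tfrac{1-p}{2}\,|Y||A(v)|\le e(Y,A(v))-p|Y||A(v)|\le n^{4/5}\sqrt{|Y||A(v)|}.
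\]
By \eqref{eq:waiting}, this gives $|Y|=O(n^{3/5})$.
\item If $u\ne v$, we discard $y$ when $\B$ contains more than $\sqrt n$ cycles of the form $uyvx$. The 4-cycles on which $u$ and $v$ are opposite lie in the cycle space of a $K_{2,n-2}$, which has dimension $n-3$. Since $\B$ is linearly independent, it contains fewer than $n$ of them. Thus at most $2\sqrt n$ vertices are discarded here.
\end{enumerate}
Let $y$ be a remaining vertex, and suppose that drawing $uy$ removes some $x\notin N(y)$ from $A(v)$. Then $\{uy,vx\}$ covers a cycle $Z\in\B$. By Lemma~\ref{lem:covers}(c), the neighbor $z\ne v$ of $x$ on $Z$ is $u$ or $y$. As $x\notin N(y)$, it is $u$, and in particular $u\ne v$. If $Z$ is a triangle, then $x=y$, because $y\neq v$. Otherwise $Z$ is the 4-cycle $uyvx$. So there are at most $\sqrt n+1$ such vertices $x$, and at least
\[
\tfrac{1-p}{2}|A(v)|-\sqrt n-1\ge\eta|A(v)|
\]
elements of $A(v)$ remain. Hence $y$ is safe for $v$.

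\medskip
Since at most $L$ vertices are waiting, every step of the second kind has $|S|\ge\delta_0n-O(n^{3/5})\ge\delta_0d/2$. By induction over the steps, the drawing is well defined, and it is a $(\delta_0/2,kL)$-drawing. Its outcome contains no member of $\Pairs$, and $|\B|=o(d^3)$. Corollary~\ref{cor:frozen} with $j=3$ completes the proof.
\end{proof}

\subsection{A Slightly Larger Set Suffices}

The polynomial gap of Theorem~\ref{thm:polarity} does not occur in dense random graphs.

\begin{theorem}
For fixed $p\in(0,1)$, with probability tending to $1$, the graph $G(n,p)$ has a quasi-robust set of $O(n^2\log^2n)$ cycles.
\end{theorem}
\begin{proof}
Let $t=\lceil K_1\log n\rceil$, and fix a set of $\lceil K_2\log n\rceil$ vertices, called \emph{hubs}. If $K_1$ is large and $K_2$ is large compared with $K_1$, the following hold with probability tending to $1$.
\begin{enumerate}
\item[(i)] For any $3t$ distinct vertices $a_i,u_i,b_i$ with $1\le i\le t$, there are $i<j$ such that $u_iu_j$, $b_ib_j$ and $a_iu_j$ are edges.
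\item[(ii)] Any two vertices have at least $3t+2$ hubs as common neighbors.
\end{enumerate}
Indeed, (i) fails with probability at most $n^{3t}(1-p^3)^{t(t-1)/2}$, and (ii) follows from the Chernoff bound.

Let $\B$ consist of the triangles with at least one hub, the 4-cycles with at least two hubs, and the 5-cycles with at least four hubs. Then $|\B|=O(n^2\log^2n)$. Additions can be reversed, so it suffices to turn an arbitrary cycle $C$ into a member of $\B$ by adding members of $\B$ and passing only through cycles.

Suppose $C$ contains at least $3t$ hubs. Choose hubs $u_1,\dots,u_t$ at pairwise distance at least three along $C$. Let $a_i$ and $b_i$ be the predecessor and successor of $u_i$ in an orientation of $C$, and take $i<j$ as in~(i). Adding the 4-cycle $u_ib_ib_ju_j$ gives a cycle containing the path $a_iu_iu_j$. Adding the triangle $a_iu_iu_j$ then removes $u_i$. We may therefore assume that $C$ has fewer than $3t$ hubs. If it has none, we insert one by adding a triangle, using~(ii).

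Fix a hub $u$ on $C$ and an orientation of $C$. If $C$ is not a triangle, let $x,y,z$ be the three vertices following $u$. Add in turn the cycles $uxyh_1$, $h_1yzh_2$ and $uh_1h_2zh_3$, where each $h_i$ is a hub outside the current cycle with the two required neighbors. This replaces the path $uxyz$ by $uh_3z$ and shortens $C$ by one. When we repeat this, the newly inserted hubs on the cycle are always among the two vertices following $u$. So the cycle never has more than $3t+1$ hubs, and (ii) provides the hubs we need. We end with a triangle through $u$, which belongs to $\B$.
\end{proof}

\end{document}
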